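\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\p{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\diverg}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\res}{\mathop{\mathrm{res}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{Dispersionless Hirota type equations, the Manakov-Santini system and Einstein-Weyl structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the Einstein-Weyl structures that come from integrable dispersionless Hirota type equations. In terms of the Manakov-Santini (MS) system the condition is that the adjoint Lax operators have a wave function $P^{-1/2}$, where $P$ is a polynomial of degree at most eight in the spectral variable. This is a linear equation for $P$. The dispersionless BKP equation corresponds to a polynomial of degree one, and the theta constant master equation to a generic polynomial. We express $P$ explicitly through the equation and invert the correspondence by means of periods. The polynomials $P$ for a given structure form a space of dimension at most 25. For a generic solution this dimension is one, so a generic solution of the master equation is determined by its Einstein-Weyl structure up to equivalence and scaling.
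\end{abstract}

\section{Introduction}
The dispersionless BKP (dBKP) equation can be written as
\be
w_{xt}=w_{yy}+w_{xx}w_{xy}-\tfrac13 w_{xx}^3 .
\label{dBKP}
\ee
Bogdanov \cite{B21} found that the substitution $v=w_x$, $u=2w_{xy}-w_{xx}^2$ takes its solutions to solutions of the Manakov-Santini (MS) system \cite{MS06}
\be
\Box u=u_x^2,\quad \Box v=0,\qquad
\Box=\p_x\p_t-\p_y^2-(u-v_y)\p_x^2-v_x\p_x\p_y,
\label{MS}
\ee
which is the commutativity condition for the vector fields
\be
\begin{split}
X_1&=\p_y-(\lambda-v_x)\p_x+u_x\p_\lambda,\\
X_2&=\p_t-(\lambda^2-v_x\lambda+u-v_y)\p_x+(u_x\lambda+u_y)\p_\lambda .
\end{split}
\label{Lax}
\ee
He singled out the image by the existence of a wave function $(\lambda-\lambda_1)^{-1/2}$ for the adjoint Lax operator, where $X^*=-(X+\diverg X)$. By \cite{DFK}, the formulae
\be
\begin{split}
g&=-(dy+v_xdt)^2+4(dx+(u-v_y)dt)dt,\\
\omega&=v_{xx}dy+(-4u_x+2v_{xy}+v_xv_{xx})dt
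\end{split}
\label{EW}
\ee
give all three-dimensional Einstein-Weyl structures $Dg=\omega\otimes g$ locally. The integral surfaces of $X_1,X_2$ project to the null totally geodesic surfaces.

Equation (\ref{dBKP}) is a very special member of the class of dispersionless Hirota type equations
\be
F(U)=0,\qquad U_{ab}=\p^2w/\p x^a\p x^b,\quad a,b=1,2,3 .
\label{Hir}
\ee
We denote the derivatives of $F$ by $F^{ab}$, $F^{ab,cd}$ and always assume $\det F^{ab}\ne0$. Each solution carries the conformal structure $g^{ab}=F^{ab}$ and the Weyl connection for which the coordinates are harmonic, $g^{ab}\Gamma^c_{ab}=0$. Its covector is $\omega_c=2g_{ca}\p_bg^{ab}+\p_c\ln\det g_{ab}$, and (\ref{EW}) is also of this form \cite{DFK}. We call (\ref{Hir}) \emph{integrable} if this structure is Einstein-Weyl on every solution. Ferapontov and Kruglikov \cite{FK} proved that this is equivalent to integrability by hydrodynamic reductions. The equivalence group consists of the affine symplectic transformations of $x^a$ and $w_a=\p w/\p x^a$. It preserves the Weyl structure, because the $w_a$ are harmonic too. An equation is \emph{linearisable} if it is equivalent to a linear one.

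The integrable equations themselves are well understood. They form a 21-dimensional family \cite{FHK}, which Smith \cite{Smith} classified by the root type of a binary octic. The generic one, called the master equation, was parametrised by hypergeometric functions in \cite{OS}. In \cite{CF} it was identified with the vanishing of an even genus three theta constant.

By \cite{FK,DFK}, each solution of an integrable equation (\ref{Hir}) becomes a solution of the MS system in suitable coordinates. Which solutions of the MS system appear? To our knowledge, answers have been available only for particular equations. Besides \cite{B21}, these are the Toda and dKP cases, characterised by sections of $K^{-1/2}$ and $K^{-1/4}$, where $K$ is the canonical bundle of the minitwistor space \cite{LeBrun,DMT}. Here we answer the question for the whole class.

All objects below are local and holomorphic, and a prime denotes $\p_\lambda$. Given a solution of the MS system, let $\cH$ be the vector space of polynomials $P$ in $\lambda$ of degree at most 8, with coefficients depending on $x,y,t$, such that
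\be
X_1P=2v_{xx}P,\qquad X_2P=2(\lambda v_{xx}+v_{xy})P .
\label{H}
\ee
These equations say that $X_1^*P^{-1/2}=X_2^*P^{-1/2}=0$. We regard $P$ as a binary octic, with a root of multiplicity $8-\deg P$ at infinity. We also put
\be
\theta=dx+(\lambda-v_x)dy+(\lambda^2-v_x\lambda+u-v_y)dt .
\label{thMS}
\ee

\begin{theorem}\label{T1}
(a) Let (\ref{EW}) be the Einstein-Weyl structure of a solution of a non-linearisable integrable equation (\ref{Hir}), and write $\theta=p_a(\lambda)dx^a$. Then
\be
\cP=\frac{F^{ab,cd}\,p_ap_bp_cp_d}{F^{ab}\,p'_ap'_b}
\label{oct}
\ee
is a non-zero element of $\cH$.

(b) Conversely, let $P\in\cH$ be non-zero. On the open dense set where its root multiplicities are locally constant, the structure (\ref{EW}) locally comes from a solution of a non-linearisable integrable equation (\ref{Hir}) with $\cP=P$.
\end{theorem}

\begin{theorem}\label{T2}
(a) $\dim\cH\le25$, with equality for $u=v=0$.

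(b) The solutions of the master equation with a given Einstein-Weyl structure, taken up to equivalence, correspond bijectively to the elements of $\cH$ with eight simple roots.

(c) For each non-linearisable integrable equation (\ref{Hir}) there is a proper analytic subset in the manifold of jets of solutions of some finite order, outside of which $\dim\cH=1$.
\end{theorem}

Thus the Einstein-Weyl structure of a generic solution determines the root type of the equation. For the master equation it determines the solution, up to equivalence and scaling. Theorem \ref{T2} is the counterpart for the whole class of Calderbank's study of Toda structures, which form a space of dimension at most four \cite{Cal}.

The proofs use periods of a closed two-form. Obtaining a prepotential from such periods is an idea of Whitham theory \cite{Kr} and of special geometry \cite{DM,Hit}. For simple roots our periods are hypergeometric integrals of the kind used in \cite{OS,CF}. We need them for arbitrary multiplicities, and we need to show that they produce all solutions.

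\section*{From Hirota type equations to the MS system}
We first rewrite the condition on the wave function without reference to the MS coordinates. A \emph{frame} on a three-dimensional manifold $M$ is a polynomial $\theta=\theta_0+\lambda\theta_1+\lambda^2\theta_2$ whose coefficients form a coframe. The planes $\theta=0$ are the null planes of $g=4\theta_0\theta_2-\theta_1^2$. For (\ref{thMS}) this is the metric (\ref{EW}). Two frames of one conformal structure differ by a M\"obius transformation of $\lambda$ and a rescaling. The differential $d$ is taken at fixed $\lambda$.

A Weyl connection is given by a one-form $\nu$ and a one-form $\gamma$ quadratic in $\lambda$,
\be
D\theta=-\gamma\otimes\theta'+(\gamma'+\nu)\otimes\theta,\qquad
d\theta=-\gamma\wedge\theta'+(\gamma'+\nu)\wedge\theta .
\label{str}
\ee
The second relation says that the torsion vanishes. Null totally geodesic surfaces lift to integral surfaces of the system
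\be
\theta=0,\qquad d\lambda=\gamma .
\label{dist}
\ee
By Cartan's theorem \cite{Cartan}, the structure is Einstein-Weyl if and only if (\ref{dist}) is integrable. The connection can be recovered from (\ref{dist}) (cf.\ \cite{CK}).

\begin{lemma}\label{L1}
Let $\beta$ be a two-form, polynomial in $\lambda$ of degree at most 4, with $\beta\wedge\theta=0$ and $d\theta\wedge\theta=\beta'\wedge\theta$. Then $\beta=-\gamma\wedge\theta$ for a unique Weyl connection.
\end{lemma}
\begin{proof}
Multiplication by $\theta$ maps two-forms of degree $\le k$ in $\lambda$ onto three-forms of degree $\le k+2$, so its kernel has dimension $2k$. For $k=4$ the kernel consists of the forms $\gamma\wedge\theta$ with $\gamma$ quadratic. Hence $\beta=-\gamma\wedge\theta$, where $\gamma$ is unique up to adding $c\theta$. For $k=2$ the kernel is the direct sum of the forms $\nu\wedge\theta$ and $c\,\theta\wedge\theta'$. It contains the quadratic form $d\theta+\gamma\wedge\theta'-\gamma'\wedge\theta$. Adding $c\theta$ to $\gamma$ changes this form by $2c\,\theta\wedge\theta'$, so exactly one choice gives (\ref{str}).
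\end{proof}

We call $\rho(x,\lambda)$ a \emph{wave function} if the form
\[
\Omega=\rho\,(d\lambda-\gamma)\wedge\theta=\rho\,(d\lambda\wedge\theta+\beta)
\]
is closed, that is, if
\be
d(\rho\theta)=(\rho\beta)',\qquad d(\rho\beta)=0 .
\label{closed}
\ee
By (\ref{str}), the first equation is the same as
\be
\chi\wedge\theta=0,\qquad \chi=d\rho+\rho'\gamma+(2\gamma'+\nu)\rho .
\label{chi}
\ee
If (\ref{dist}) is integrable, the full differential of $\Omega$ is $\chi\wedge(d\lambda-\gamma)\wedge\theta$, so (\ref{chi}) is sufficient. In the frame (\ref{thMS}), $\Omega$ is the contraction of $\rho\,dx\,dy\,dt\,d\lambda$ with the commuting fields $X_1,X_2$. It is closed exactly when $X_1^*\rho=X_2^*\rho=0$.

Under a change of frame, $\rho\,\theta\,d\lambda$ is invariant. Thus $\rho^{-2}$ transforms as a binary octic, and $\cH$ depends only on the Einstein-Weyl structure. In twistor terms it is the space of sections of $K^{-2}$. In any frame it is defined by
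\be
(dP+\gamma P'-4\gamma'P-2\nu P)\wedge\theta=0 .
\label{Hinv}
\ee
The expression (\ref{oct}) transforms in the same way. Indeed, if $\theta=s\tilde\theta$, its numerator is multiplied by $s^{-4}$ and its denominator by $s^{-2}(d\lambda/d\tilde\lambda)^2$. The denominator is non-zero and independent of $\lambda$. Since $F^{ab}p_ap_b=0$, the ratio does not change when $F$ is multiplied by a function.

\subsection*{Periods of a wave function}
Consider a wave function which is a product of powers of linear factors, as in the multicomponent ansatz of \cite{B21}. The substitution $\lambda=\lambda_0+1/\tilde\lambda$ produces one more factor, whose exponent is $-4$ minus the sum of the others. After rescaling the frame we may therefore assume
\be
\rho=\prod_j(\lambda-\lambda_j)^{\alpha_j},\qquad \alpha_j\neq0,\quad \sum_j\alpha_j=-4,
\label{rho}
\ee
with distinct $\lambda_j$. Near infinity $\rho=\lambda^{-4}+\dots$ is single-valued, and $\res$ will denote the coefficient of $\lambda^{-1}$ there. Choose positive integers $m_j$ with $N=\sum m_j\ge7$, and put $Q=\prod(\lambda-\lambda_j)^{m_j}$.

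Let $\cB$ be the $N$-dimensional manifold of collections of distinct points $\lambda_j$ with local parameters
\[
z_j=\sum_{k=1}^{m_j-1}c_{jk}(\lambda-\lambda_j)^k,\quad c_{j1}\ne0
\qquad (z_j=\lambda-\lambda_j\ \text{ if } m_j=1).
\]
Put $\xi_j=-dz_j/z_j'$. Let $\xi$ be the one-form on $\cB$, polynomial in $\lambda$ of degree less than $N$, such that $\xi\equiv\xi_j$ modulo $(\lambda-\lambda_j)^{m_j}$ for all $j$. It has the following properties.
\begin{enumerate}
\item[(i)] $\xi(\lambda_j)=d\lambda_j$. Hence $(d\rho+\xi\rho')/\rho$ and $(dQ+\xi Q')/Q$ are polynomials.
\item[(ii)] $\xi$ maps each tangent space of $\cB$ isomorphically onto the polynomials of degree less than $N$. Indeed, $\xi(\delta)=0$ gives first $\delta\lambda_j=0$ and then $\delta c_{jk}=0$.
\item[(iii)] $\xi$ does not change if $z_j$ is replaced by a local parameter congruent to it modulo $(\lambda-\lambda_j)^{m_j}$. This follows from $dz_j+\xi_jz_j'=0$.
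\item[(iv)] $d\xi+\xi\wedge\xi'$ is divisible by $Q$. To see this, write $\xi=\xi_j+z_j^{m_j}\zeta$ and use $dz_j+\xi_jz'_j=0$ and $d\xi_j+\xi_j\wedge\xi_j'=0$.
\end{enumerate}

To a point $b\in\cB$ we attach the space
\[
W_b=\{\rho q:\ q\in\C[\lambda],\ \res\rho q=0\}\,\big/\,\{(\rho Qh)':\ h\in\C[\lambda]\}.
\]
For $h\neq0$ the polynomial $(\rho Qh)'/\rho$ has degree exactly $\deg h+N-1$. So each class has a unique representative with $\deg q\le N-2$, and $\dim W_b=N-2$. Let $L_b\subset W_b$ be the three-dimensional subspace with $\deg q\le2$. By (i), the formula
\be
\nabla\phi=d\phi+(\xi\phi)'
\label{GM}
\ee
preserves both spaces in the quotient, and so defines a connection. Its curvature sends $\phi$ to $((d\xi+\xi\wedge\xi')\phi)'$, whose class is zero by (iv). We use this flat connection to identify the nearby spaces $W_b$ with one space $W$.

\begin{proposition}\label{P1}
(a) Let $b:M\to\cB$ be a map and $Y:M\to W$ an immersion with $dY(T_xM)=L_{b(x)}$. Define a frame by $dY=[\rho\theta]$. Then $\rho$ is a wave function of an Einstein-Weyl structure with this frame, and the components of $Y$ are harmonic.

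(b) Every Einstein-Weyl structure with a wave function (\ref{rho}) is obtained in this way.
\end{proposition}
\begin{proof}
(a) We pull $\xi$ back to $M$. The form $[\rho\theta]$ is closed, so
\be
d(\rho\theta)+(\rho\,\xi\wedge\theta)'=(\rho Qh)'
\label{exact}
\ee
for a two-form $h$ polynomial in $\lambda$. Put $\beta=Qh-\xi\wedge\theta$, so that $d(\rho\theta)=(\rho\beta)'$. The left side is $O(\lambda^{-2})$, hence $\rho\beta$ is bounded at infinity and $\deg\beta\le4$. Then $\beta\wedge\theta=Qh\wedge\theta$ has degree at most 6 and is divisible by $Q$. As $N\ge7$, it vanishes. Multiplying $d(\rho\theta)=(\rho\beta)'$ by $\theta$, we get $d\theta\wedge\theta=\beta'\wedge\theta$. Lemma \ref{L1} now gives a Weyl connection with $\beta=-\gamma\wedge\theta$.

The form $d(\rho\beta)$ does not depend on $\lambda$, since its $\lambda$-derivative is $dd(\rho\theta)$. On the other hand, (\ref{exact}) gives
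\[
d(\rho\beta)=d(\rho Qh)+\xi\wedge(\rho Qh)'-\rho\,(d\xi+\xi\wedge\xi')\wedge\theta .
\]
By (i) and (iv) this is $\rho Q$ times a polynomial. Since $\rho Q$ is unbounded at infinity, $d(\rho\beta)=0$. Thus $\Omega$ is closed, its kernel (\ref{dist}) is integrable, and the structure is Einstein-Weyl.

By (\ref{str}) and (\ref{GM}), the Hessian $DdY$ is the class of
\[
\chi\otimes\theta+\big(\rho\,(\xi-\gamma)\otimes\theta\big)' .
\]
Here $\chi$ is proportional to the null covector $\theta$, by (\ref{chi}). Contracting $(\xi-\gamma)\wedge\theta=Qh$ with the vector dual to $\theta_0$, we see that $\xi-\gamma$ is a polynomial multiple of $\theta$ modulo $Q$. So the trace has the form $(\rho Qh_1)'$ with $h_1$ polynomial, and its class is zero.

(b) Divide the first equation in (\ref{closed}) by $\rho$ and take the residue at $\lambda_j$. This gives $(d\lambda_j-\gamma(\lambda_j))\wedge\theta(\lambda_j)=0$, so the hypersurface $\lambda=\lambda_j$ consists of leaves of (\ref{dist}). Choose a local first integral $z_j$ of (\ref{dist}) vanishing simply on it. The jets of these integrals define $b:M\to\cB$. We have $(dz_j+\gamma z_j')\wedge\theta=0$, so by (iii) $(\xi-\gamma)\wedge\theta=Qh$ with $h$ polynomial. Together with (\ref{closed}) this is (\ref{exact}). Hence $[\rho\theta]=dY$ for some $Y$, and (a) returns the original $\beta$.
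\end{proof}

\subsection*{Hirota type equation for an octic}
From now on $N=8$ and $\alpha_j=-m_j/2$. Then $Q=P$ is a monic octic and $\rho=P^{-1/2}$. Define a skew form on $W_b$ by
\[
\langle\phi_1,\phi_2\rangle=\res\Phi_1\phi_2,\qquad \Phi_1'=\phi_1 .
\]
It is well defined, because for $\Phi_1=\rho Ph$ the product $\Phi_1\phi_2$ is a polynomial. It is parallel, because the extra terms from (\ref{GM}) add up to $\res(\xi\Phi_1\phi_2)'=0$. The space $W_b$ has a basis $\phi_k=\lambda^{k-1}+\dots$ with $k=\pm1,\pm2,\pm3$. The pairing $\langle\phi_k,\phi_l\rangle$ is zero for $k+l<0$ and non-zero for $k+l=0$. Thus $W$ is symplectic and $L_b$ is Lagrangian.

Take any linear Darboux coordinates $x^a,w_a$ on $W$ in which $L_b$ is a graph $w_a=U_{ab}x^b$, with $\langle\,,\rangle=dw_a\wedge dx^a$. Let $p(\mu)=p_a(\mu)dx^a$ be the functional $[\rho q]\mapsto q(\mu)$ on $L_b$. For a tangent vector $\delta$ to $\cB$ and quadratic $q_1,q_2$, the variation of $U$ is the bilinear form
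\[
\delta U(q_1,q_2)=\langle\nabla_\delta(\rho q_1),\rho q_2\rangle=\res\frac{\xi(\delta)q_1q_2}{P}.
\]
By (ii), the tangent space of $\cB$ is spanned by the vectors $\delta_\mu$ defined by
\be
\xi(\delta_\mu)=\frac{P(\lambda)-P(\mu)}{\lambda-\mu}.
\label{dmu}
\ee
For them the residue equals $q_1(\mu)q_2(\mu)$, that is,
\be
\delta_\mu U=p(\mu)\otimes p(\mu).
\label{dU}
\ee
These tensors span a five-dimensional space. So the map $b\mapsto U$ has constant rank five, and locally its image is a hypersurface $\cE=\{F=0\}$. By (\ref{dU}), the characteristic conic $F^{ab}p_ap_b=0$ is the non-degenerate conic $p(\mu)$.

\begin{proposition}\label{P2}
The equation $\cE$ is integrable, and $\cP=P$ for the parametrisation $p(\mu)$. On each solution $P^{-1/2}$ is a wave function.
\end{proposition}
\begin{proof}
A solution defines an immersion $Y=(x^a,w_a)$ into $W$. Its Hessian lifts to a map $b:M\to\cB$, because $\cB\to\cE$ is a submersion. Proposition \ref{P1}(a) applies, with $\theta=p_a(\lambda)dx^a$. It gives an Einstein-Weyl structure with the characteristic conformal class, harmonic coordinates $x^a$, and wave function $P^{-1/2}$.

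It remains to compute $\cP$. Fix $\mu$, put $\delta=\delta_\mu$, and let $e=[\rho(\lambda-\mu)^2]$. By (i), $\delta P+\xi(\delta)P'$ is divisible by $P$. Since $\deg\delta P\le7$, this forces
\[
\delta P=\frac{P(\mu)P'(\lambda)-P'(\mu)P(\lambda)}{\lambda-\mu}.
\]
Dropping the exact term $(\rho P(\lambda-\mu))'$, we obtain
\[
\nabla_\delta e=\Big[(\lambda-\mu)^2\delta\rho-P(\mu)\big(\rho(\lambda-\mu)\big)'\Big]
=\Big[\rho\big(\tfrac12P'(\mu)(\lambda-\mu)-P(\mu)\big)\Big].
\]
This vector lies in $L_b$, and $p=p(\mu)$ takes the value $-P(\mu)$ on it. As $p(e)=0$, it follows that
\be
(\delta p)(e)=P(\mu).
\label{dpe}
\ee
Now $p'(e)=0$ and $p''(e)=2$, so $\delta p\equiv\frac12P(\mu)p''$ modulo $p,p'$. Apply $\delta$ to the identity $F^{ab}p_ap_b=0$. Using (\ref{dU}), $F^{ab}p_ap_b'=0$ and $F^{ab}p_ap_b''=-F^{ab}p_a'p_b'$, we get
\[
F^{ab,cd}p_ap_bp_cp_d=P(\mu)\,F^{ab}p'_ap'_b .\qedhere
\]
\end{proof}

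In particular $\cP\neq0$ in all Darboux coordinates, so $\cE$ is not linearisable.

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Change the frame so that $P$ is monic of degree 8, and let $m_j$ be the multiplicities of its roots. Proposition \ref{P1}(b) gives an immersion $Y$ with Lagrangian tangent spaces $L_b$. In suitable Darboux coordinates it is the graph $w_a=\p w/\p x^a$ of a solution of $\cE$. By Propositions \ref{P1} and \ref{P2}, this solution has the given Einstein-Weyl structure and $\cP=P$.
\end{proof}

\subsection*{Hirota type equations as a reduction of the MS system}
For part (a) we must know that the equations $\cE$ exhaust the class. The next lemma was obtained in \cite{FHK} by a computer calculation with hydrodynamic reductions. We give a direct proof from the Einstein-Weyl property.

\begin{lemma}\label{L2}
Two integrable equations (\ref{Hir}) with second order contact at a point coincide near that point.
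\end{lemma}
\begin{proof}
After a linear change of coordinates we can take $F=U_{33}-f$, where $f$ depends on the other five entries. Up to terms quadratic in $\p g$ and multiples of $g$, the symmetrised Ricci tensor of a Weyl connection is
\[
-\tfrac12g^{cd}\p_c\p_dg_{ab}+\p_{(a}\big(\hat\Gamma_{b)}+\tfrac12\omega_{b)}\big),
\]
where $\hat\Gamma^c=g^{ab}\hat\Gamma^c_{ab}$ refers to the Levi-Civita connection. Harmonicity means $\hat\Gamma+\frac12\omega=0$. So the Einstein-Weyl equations express $F^{cd}\p_c\p_dF^{ab}$, modulo $F^{ab}$, quadratically through the first derivatives of $F^{ab}$.

Contract them with a tangent vector $V$ to the hypersurface $F=0$, and write $U_c=\p_cU$. The fourth derivatives of $w$ enter only through $F^{cd}\p_c\p_dU_{ab}=-d^2F(U_a,U_b)$. We conclude that
\[
F^{cd}\,d^3F(V,U_c,U_d)
\]
is a universal holomorphic function of $dF$, $d^2F$, $V$ and $w_{abc}$.

By the Cauchy-Kovalevskaya theorem, every symmetric tensor $w_{abc}$ with $F^{ab}w_{abc}=0$ occurs. Take $w_{abc}=p_ap_bp_c+q_aq_bq_c$, where $p,q$ are non-proportional characteristic covectors. The displayed expression becomes
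\[
2F^{cd}p_cq_d\;d^3F(V,p\otimes p,q\otimes q),
\]
and $F^{cd}p_cq_d\ne0$. The squares of any five distinct points of the conic form a basis of the tangent space. Letting $p$ and $q$ run over two disjoint sets of five points, we get $d^3f=R(df,d^2f)$, with $R$ universal and holomorphic near the given jet. Along rays this is a system of ordinary differential equations, and uniqueness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
By an equivalence, bring the equation near the given point to the form
\[
\tr U=S(U_0)+O(|U_0|^3),
\]
where $U_0$ is the trace-free part of $U$ and $S$ is a quadratic form. The octic $\cP$ at $U=0$ is, up to a fixed factor, the restriction of $S$ to the rational normal quartic $p(\lambda)\otimes p(\lambda)$. The forms with zero restriction make up a space of dimension $15-9=6$. The symplectic transformations $U\mapsto U(1+CU)^{-1}$, with $C$ symmetric, subtract $\tr(CU_0^2)$ from $S$. These forms vanish on the quartic and are non-zero for $C\ne0$, so they fill that space. Finally, $U\mapsto sU$ divides $S$ by $s$. Hence the second order jet of the equation is determined up to equivalence by $\cP$, considered up to a non-zero factor.

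If $\cP=0$, Lemma \ref{L2} shows that the equation is equivalent to $\tr U=0$, which is excluded. Otherwise parametrise the conic so that all roots of $\cP$ are finite, and choose $b\in\cB$ with these roots and multiplicities. Choose Darboux coordinates in which $L_b$ is $U=0$ and $p(\mu)$ is the given parametrisation. By Proposition \ref{P2}, $\cE$ has the same tangent hyperplane as our equation and a proportional octic. After a further change of Darboux coordinates the two equations have second order contact, so they coincide by Lemma \ref{L2}. Proposition \ref{P2} now shows that $\cP^{-1/2}$ is a wave function on every solution. This property does not depend on the frame, so $\cP\in\cH$.
\end{proof}

The proof also recovers a fact known from \cite{Smith}: the germ of an integrable equation is determined, up to equivalence, by an octic modulo M\"obius transformations and scaling.

\subsection*{dBKP equation and the master equation}
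For some equations the map to the MS system needs no change of coordinates. Consider the family (cf.\ \cite[Sect.~3.4]{FHK})
\[
w_{xt}=w_{yy}+\tfrac12\kappa w_{xy}^2+\sigma w_{xx}w_{xy}+\varphi(w_{xx}),
\qquad \frac{d^3\varphi}{dr^3}=2\kappa\frac{d^2\varphi}{dr^2}-2\sigma^2,
\]
where $\kappa,\sigma$ are constants and $r=w_{xx}$. Put
\[
v=\kappa w_y+\sigma w_x,\qquad u=\kappa w_{yy}+2\sigma w_{xy}+\varphi_r .
\]
Then $\Box$ is the linearisation of the equation, so $\Box v=0$. Differentiating the equation twice gives
\[
\Box u-u_x^2=(\varphi_{rrr}-2\kappa\varphi_{rr}+2\sigma^2)(w_{xxx}w_{xyy}-w_{xxy}^2)=0 .
\]
Formula (\ref{oct}) reads
\[
\cP=\kappa(\lambda-v_x)^2+2\sigma(\lambda-v_x)+\varphi_{rr}.
\]
For $\kappa=0$, $\sigma=1$, $\varphi=-r^3/3$ we recover the map of \cite{B21} and its wave function, as $\cP=2(\lambda-2w_{xx})$. The dKP equation has $\kappa=\sigma=0$ and constant $\cP$. The Toda equation $w_{xy}=e^{w_{tt}}$ has $\cP=\lambda^4$ in the frame $dx+\lambda dt+\lambda^2e^{w_{tt}}dy$. Octics with at most three distinct roots and given multiplicities form a single orbit, and we obtain a coordinate-free criterion.

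\begin{corollary}
An Einstein-Weyl structure locally comes from the dBKP equation if and only if $\cH$ contains an element with root multiplicities $(7,1)$. The multiplicities $(8)$ and $(4,4)$ correspond in the same way to the dKP and Toda equations.
\end{corollary}

At the other extreme, let $P$ have eight simple roots. Then the points of $\cB$ carry no local parameters to be chosen. The elements of $W$ are differentials of the second kind on the genus three curve of $\sqrt P$. Their periods over a canonical basis of cycles $A_a,B_a$ are constant for the connection (\ref{GM}). By Riemann's bilinear relations they are Darboux coordinates, up to a common constant factor. The inverse map is therefore
\be
dx^a=\oint_{A_a}\frac{\theta\,d\lambda}{\sqrt P},\qquad
dw_a=\oint_{B_a}\frac{\theta\,d\lambda}{\sqrt P}.
\label{inv}
\ee
The Hessian of $w$ is the period matrix of a hyperelliptic curve, so $\cE$ is the master equation of \cite{CF}. Its solutions thus correspond to the reduction of the MS system by a wave function
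\[
c\prod_j(\lambda-\lambda_j)^{-1/2}
\]
with eight distinct factors, or seven if one root lies at infinity.

\subsection*{Fibres of the map}
\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $\cH^k$ be the space of $k$-jets at the origin of octics satisfying (\ref{Hinv}) up to order $k-1$. Let $\eta(\lambda)$ be the linear function of the coordinates with $d\eta=\theta$ at the origin. The lowest homogeneous term of an element of $\cH^k$, of degree $m$ say, has differential proportional to $d\eta$. So it equals $a(\lambda)\eta^m$, where $a$ is a polynomial of degree at most $8-2m$. Consequently $m\le4$ and
\[
\dim\cH^k\le9+7+5+3+1=25 .
\]
The same argument shows that $\cH$ embeds in $\cH^k$ for $k\ge4$. For $u=v=0$ all the polynomials $a(\lambda)(x+\lambda y+\lambda^2t)^m$ solve (\ref{H}).

(b) By Proposition \ref{P2}, $\cP$ does not depend on the Darboux coordinates, so equivalent solutions give the same element of $\cH$. Every element with simple roots occurs, by Theorem \ref{T1}(b). Formula (\ref{inv}) does not depend on the frame, and it recovers the solution from this element up to equivalence.

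(c) The jets of order $k+2$ of solutions form a connected manifold, and $\cH^k$ is the kernel of a matrix depending holomorphically on the jet. It suffices to find one $k\ge4$ and one solution with $\dim\cH^k=1$. We look for it among the perturbations of the trivial solution by plane waves.

We may assume that the equation is $\cE$, and that $U=0$ corresponds to a point $b_0$ with octic $P_0$. Choose 15 distinct numbers $\mu_i$ with $P_0(\mu_i)\neq0$, and put $\eta_i=\eta(\mu_i)$. Let $n$ be large and $k=n+4$. The functions $\eta_i^{n+2}$ solve the equation linearised at $w=0$. By the Cauchy-Kovalevskaya theorem and (\ref{dU}), there is a holomorphic family of solutions $w_\epsilon$ with
\[
b=b_0+\epsilon\sum_i\eta_i^n\,\delta_{\mu_i}+O(\epsilon^2).
\]
A dot will denote the derivative at $\epsilon=0$. There $\theta=d\eta$ and $\beta=0$. Since $\beta$ is the remainder of $-\xi\wedge\theta$ modulo $P$, formula (\ref{dmu}) gives
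\[
\dot\theta=\sum_i\eta_i^n\,\theta^{(i)},\qquad
\dot\beta=\sum_i\frac{P_0(\mu_i)}{\lambda-\mu_i}\,d(\eta_i^n)\wedge\theta,
\]
where $\theta^{(i)}=\delta_{\mu_i}p(\lambda)$ has constant coefficients. Apply the identity $d\theta\wedge\theta=\beta'\wedge\theta$ to each wave separately. It yields
\be
\theta^{(i)}\equiv\frac{P_0(\mu_i)}{\lambda-\mu_i}\,\theta'+c_i(\lambda)\,d\eta_i \pmod\theta .
\label{ci}
\ee
Evaluate this on the vector annihilated by $\theta$ and $\theta'$ on which $d\eta_i=(\lambda-\mu_i)^2$. We find that $(\lambda-\mu_i)^2c_i$ is a polynomial. By (\ref{dpe}) its value at $\mu_i$ is $P_0(\mu_i)$.

Suppose that $\dim\cH^k\ge2$ for all small $\epsilon$. The generic kernel of a holomorphic matrix function of one variable extends to a holomorphic subbundle. So there is a holomorphic family $P_1\in\cH^k$ which is not proportional to $P$ at $\epsilon=0$. By (\ref{Hinv}), the ratio $\Psi=P_1/P$ satisfies
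\be
d\Psi\wedge\theta=\Psi'\beta
\label{Psi}
\ee
up to order $k-1$. Subtracting a constant, we may assume that the lowest term of $\Psi$ at $\epsilon=0$ is $a(\lambda)\eta^m$, where $aP_0$ is a non-zero polynomial of degree at most 8, $m\le4$, and $a$ is non-constant if $m=0$.

Let $\dot\Psi_{n+m}$ be the part of $\dot\Psi$ of degree $n+m$ in the coordinates. From (\ref{Psi}),
\[
d\dot\Psi_{n+m}\wedge\theta+d(a\eta^m)\wedge\dot\theta=(a\eta^m)'\dot\beta .
\]
By (\ref{ci}), one solution of this equation is $\sum_i\Pi_i$, where
\[
\Pi_i=\frac{P_0(\mu_i)}{\lambda-\mu_i}\,(a\eta^m)'\,\eta_i^n+\frac{m}{n+1}\,a\,c_i\,\eta^{m-1}\eta_i^{n+1}.
\]
Therefore
\[
\dot\Psi_{n+m}-\sum_i\Pi_i=G(\lambda)\,\eta^{n+m}
\]
with $G$ rational. The left side has poles only at the roots of $P_0$, at the $\mu_i$ and at infinity, and their orders are bounded independently of $n$. So $G$ has a bounded number of poles, counted with multiplicity, and vanishes at infinity to order at least $2n-\mathrm{const}$. For large $n$ this forces $G=0$.

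Since $\dot\Psi$ is regular at $\mu_i$, so is $\Pi_i$. For $m>0$ the absence of a double pole gives $a(\mu_i)=0$. For $m=0$ the absence of a simple pole gives $a'(\mu_i)=0$. But away from the roots of $P_0$ the function $a$ has at most 8 zeros, and $a'$ has at most 14 if $a$ is non-constant. This contradiction completes the proof.
\end{proof}

The exceptional solutions have a simple spectral property. If $\dim\cH\ge2$, the ratio of two independent elements is a non-constant first integral of $X_1,X_2$, rational in $\lambda$. If the two elements have no common root, a generic linear combination of them has simple roots, and (\ref{inv}) turns it into a solution of the master equation. In particular, the trivial solution of the MS system already gives a family of solutions of the master equation in hyperelliptic integrals, with
\[
P=\sum_{m=0}^4a_m(\lambda)(x+\lambda y+\lambda^2t)^m,\qquad \deg a_m\le8-2m .
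\]

\end{document}
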